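\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Rb}{\overline{\mathcal R}}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\bk}{\mathbf k}
\newcommand{\ii}{\mathrm i}
\allowdisplaybreaks[4]

\begin{document}

\title[Intersection theory of the quartic Kontsevich model]{Intersection theory of the quartic Kontsevich model: Curves with an involution}
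\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the free energy of the quartic Kontsevich model is, in every genus, a generating function of intersection numbers on the moduli space of stable curves with an involution. The integrand consists of $\psi$-classes and of a Hodge class averaged over the Prym variety. Odd terms in the potential correspond to descendants at the fixed points of the involution. This answers a question of Hock and Wulkenhaar. The proof rests on a formula of Mari\~no--Vafa type for dihedral covers.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Overview}

This paper establishes the counterpart of Kontsevich's theorem for the quartic Kontsevich model. Kontsevich's matrix model \cite{Kon} combines the covariance $1/(E_i+E_j)$ with a cubic potential. Its free energy generates the intersection numbers of $\psi$-classes on $\Mb_{g,n}$, and other odd potentials lead to $\kappa$-classes \cite{Igu,Mon}. These results use a $2$-form on the space of metric ribbon graphs which degenerates for vertices of even valence. They give no information about a quartic potential.

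The quartic model has instead been studied through its loop equations. Branahl, Hock and Wulkenhaar \cite{BHW} conjectured that it obeys blobbed topological recursion \cite{BS}. Hock and Wulkenhaar proved this in genus $0$ by means of an involution identity \cite{HW1}, and later in genus $1$ \cite{HW2}. At the end of \cite{HW1} they asked whether the model encodes the geometry of a moduli space of curves with an involution. Recently Hock, Lindner and Wulkenhaar \cite{HLW} proposed a conjectural solution in all genera by equivariant topological recursion. They point out that the model had resisted a formulation in intersection theory.

We give such a formulation in all genera (Theorem~\ref{thm:main}). The moduli space is that of curves with an involution, and the class to integrate is an explicit average over flat $O(2)$-bundles. We first replace $O(2)$ by a finite dihedral group and compute the resulting Hodge integrals in closed form (Theorem~\ref{thm:dihedral}). The matrix model appears when the order of the group tends to infinity.

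Theorem~\ref{thm:dihedral} belongs to the family of the ELSV formula \cite{ELSV}, the Mari\~no--Vafa formula \cite{LLZ,OP2} and their versions for abelian groups \cite{JPT,RZ}. The closest non-abelian result is due to Fang, Lan and Ma \cite{FLM}. They identify Hodge integrals with the same weights as ours, for binary dihedral groups, with the equivariant recursion of \cite{GKL}. A curve with three components also occurs in their work. The use of a group of large order is inspired by \cite{JPPZ}. Cut-and-join recursions for the volumes of directed four-valent ribbon graphs were found by Barazer \cite{Bar}.

\subsection{Statement of the result}

Let $\langle\;\rangle_E$ be the Gaussian expectation on Hermitian $N\times N$ matrices with $\langle\Phi_{ij}\Phi_{kl}\rangle_E=\sigma\delta_{il}\delta_{jk}/(E_i+E_j)$, where $E_i>0$. We consider the formal series in $\sigma,t_1,t_3,\dots$
\begin{align}
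\mathcal Z=\Big\langle\exp\Big(\frac{1}{4\sigma}\Tr\Phi^4+\sum_{j\text{ odd}}t_j\Tr\Phi^j\Big)\Big\rangle_E\;.
\end{align}
For $t=0$ and $\sigma=-\lambda/N$ it is, after rescaling $\Phi$, the partition function of \cite{BHW,HW1}. The forms $\omega_{g,n}$ studied there come from the $E$-derivatives of $\log\mathcal Z$.

Let $g\geq0$, $n\geq1$, let $m\geq 0$ be even and $\bk=(k_1,\dots,k_m)\in\mathbb Z_{\geq0}^m$. We assume $\chi:=2g-2+n+m>0$. Consider the connected ribbon graphs of genus $g$ with $n$ labelled faces, $m$ labelled vertices of valences $2k_j+1$, and otherwise only four-valent vertices. Each of them has
\[
d=4g-4+2n+\tfrac32m-|\bk|
\]
edges. Push the Lebesgue measure on the edge lengths forward to the face perimeters $\ell=(\ell_1,\dots,\ell_n)$, and sum over the graphs with weight $1/|\Aut|$. The result is a measure $\Vol^{\bk}_{g,n}$ on $\mathbb R_{>0}^n$. It is homogeneous of degree $d$, meaning that a dilation by $c$ multiplies the mass of a set by $c^d$. Wick's theorem gives
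\begin{align}
\log\mathcal Z=\sum_{g,n,m,\bk}\frac{\sigma^\chi}{n!\,m!}\prod_{j=1}^m(2k_j{+}1)t_{2k_j+1}\int\prod_{i=1}^n\Tr(e^{-\ell_iE})\;d\Vol^{\bk}_{g,n}(\ell)\;.
\label{eq:wick}
\end{align}

On the geometric side, let $\Rb_{g,n,m}$ be the stack of admissible double covers $\hat C\to C$ of stable curves of genus $g$ with $n+m$ markings \cite{ACV}. The cover is branched at the last $m$ markings, and a point of $\hat C$ is chosen above each of the first $n$. Thus $\hat C$ is a curve with an involution which has $m$ smooth fixed points. For $m=0$ the trivial covers form components $\Rb^\epsilon\cong\Mb_{g,n}$, where $\epsilon\in\{\pm1\}^n$ with $\epsilon_1=1$ records the sheets of the chosen points. We write $\Rb^{c}$ for the union of the other components. The classes $\psi_i,\kappa_k,\lambda_k$ are pulled back from $\Mb_{g,n+m}$.

For smooth $\hat C\to C$ let $P(\ell)$ be the space of flat $O(2)$-bundles on the punctured curve $C$ with orientation cover $\hat C$, whose holonomy at the $i$-th marking is the rotation by $2\pi\ell_i$ in the chosen orientation. It is a torsor under a compact abelian group whose identity component is isogenous to the Prym variety. Hence it carries an invariant probability measure. On $\Rb^\epsilon$ it is non-empty only for $\epsilon\cdot\ell\in\mathbb Z$.

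For $\gamma\in O(2)$ with eigenvalues $e^{2\pi\ii\theta'},e^{2\pi\ii\theta''}$, where $0\leq\theta',\theta''<1$, we define in terms of Bernoulli polynomials
\[
b_k(\gamma)=\frac{B_{k+1}(\theta')+B_{k+1}(\theta'')-2^{-k}B_{k+1}(0)}{k(k+1)}\;,\qquad
R_\gamma(\psi)=\exp\Big(\sum_{k\text{ odd}}b_k(\gamma)\psi^k\Big)\;.
\]
We write $R_\theta$ if $\gamma$ is the rotation by $2\pi\theta$. For a reflection one has $R_\gamma=1$.

\begin{definition}[averaged Hodge class]
The class $\Omega(\ell)\in H^*(\Rb_{g,n,m},\mathbb R)$ is
\begin{align}
\Omega(\ell)&=\exp\Big(-\sum_{k\text{ odd}}b_k(\mathrm{id})\kappa_k\Big)\prod_{i=1}^nR_{\ell_i}(\psi_i)
\label{eq:Omega}\\
&\quad\times\sum_\Gamma\frac{1}{|\Aut\Gamma|}\,(j_\Gamma)_*\int_{P(\ell)}\prod_{\text{edges }e}\frac{1-R_{\gamma_e}(\psi_e')R_{\gamma_e}(\psi_e'')}{\psi_e'+\psi_e''}\;.
\nonumber
\end{align}
The sum runs over the stable graphs of $\Mb_{g,n+m}$. The map $j_\Gamma$ is the base change to $\Rb_{g,n,m}$ of the gluing map, and its source is taken with its multiplicities. The classes $\psi'_e,\psi''_e$ belong to the two branches at the node $e$. The space $P(\ell)$ is that of a nearby smooth curve, and $\gamma_e$ is the holonomy along the vanishing cycle of $e$.
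\end{definition}

On the simplex $S=\{\ell_i>0,\ \sum_i\ell_i<1\}$ we define the measure
\[
\mathcal I^{\bk}_{g,n}=\bigg[\Big(\int_{\Rb^c}+\sum_\epsilon\delta(\epsilon\cdot\ell)\int_{\Rb^\epsilon}\Big)\frac{\Omega(\ell)\prod_{j=1}^m\psi_{n+j}^{k_j}}{\prod_{i=1}^n(1-\ell_i\psi_i)}\bigg]\,d\ell_1\cdots d\ell_n\;,
\]
where the sum over $\epsilon$ is absent for $m>0$.

\begin{theorem}
\label{thm:main}
\textup{(a)} For the quartic Kontsevich model \textup{(}$m=0$\textup{)} one has
\[
\Vol_{g,n}=2^{3-3g-n}\;\mathcal I_{g,n}\qquad\text{on }S
\]
for all $g\geq 0$, $n\geq1$ with $2g-2+n>0$.

\textup{(b)} In general $\mathcal I^{\bk}_{g,n}$ is the restriction to $S$ of a finite sum of homogeneous measures of degree at most $d$, and its part of degree $d$ satisfies
\[
\Vol^{\bk}_{g,n}=2^{3-3g-n-\frac32m}\prod_{j=1}^m(2k_j-1)!!\;\big[\mathcal I^{\bk}_{g,n}\big]_d\;.
\]
If all $k_j$ vanish, there are no parts of lower degree.
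\end{theorem}

By homogeneity, the restriction to $S$ determines $\Vol^{\bk}_{g,n}$. Hence \eqref{eq:wick} expresses all of $\log\mathcal Z$ by intersection numbers. Borot and Wulkenhaar \cite{BW} proved that $\mathcal Z$ is a BKP tau function in the odd couplings. Part (b) identifies these BKP times with descendants at the fixed points of the involution.

We now state the result for finite groups. Let $a\geq4$ be even, let $G\subset O(2)$ be the dihedral group of order $2a$, and let $V=\mathbb C^2$ be its defining representation. For $\mu\in\mathbb Z_{>0}^n$ let $\Hb_{g,m}(\mu)$ be the stack of admissible $G$-covers $\tilde C\to C$ such that $\hat C=\tilde C/\mathbb Z_a$, with chosen points, belongs to $\Rb_{g,n,m}$, and such that the $i$-th monodromy is the rotation by $2\pi\mu_i/a$ in the chosen orientation. Let $\mathbb E_V^\vee$ be the bundle with fibres $(H^1(\tilde C,\mathcal O)\otimes V)^G$, and
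\[
\Lambda=c(\mathbb E_V^\vee)\Big(1+\frac{\lambda_1}{2}+\dots+\frac{\lambda_g}{2^g}\Big)\;.
\]
Let $\beta$ be a formal variable. Put $\hbar=a\beta/\sqrt2$ and $t(\psi)=\sum_{k\geq0}(2k+1)!!\,t_{2k+1}\psi^k$, and define
\begin{align}
\log Z_a=U+\sum_{g,n,m,\mu}\frac{2^{n/2}\hbar^\chi}{n!\,m!}\prod_{i=1}^n\binom{\frac{2\mu_i}{a}-1}{\lfloor\frac{\mu_i}{a}\rfloor}p_{\mu_i}\int_{\Hb_{g,m}(\mu)}\frac{\Lambda\prod_{j=1}^mt(\psi_{n+j})}{\prod_{i=1}^n(1-\frac{\mu_i}{a}\psi_i)}\;.
\label{eq:Za}
\end{align}
The sum is over $\chi>0$ and $n+m\geq1$, so $n=0$ is allowed. We write $Z_a^0=Z_a|_{p=0}$. The unstable part is $U=\beta^{-1}\sum_{\mu\geq1}U_\mu p_\mu+\frac12\sum_{\mu,\nu\geq1}U_{\mu\nu}p_\mu p_\nu$. With $X=Y(1+Y^a)^{-2/a}$ its coefficients are defined by
\[
\log\frac YX=\sum_{\mu\geq1}\mu U_\mu X^\mu\;,\qquad
\log\frac{Y_1-Y_2}{(X_1-X_2)(1-Y_1Y_2)}=\sum_{\mu,\nu\geq0}U_{\mu\nu}X_1^\mu X_2^\nu\;.
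\]
We need the cut-and-join operator $W$, the neutral fermions $f_i$ and an operator $D(\delta)$:
\begin{align*}
W&=\frac12\sum_{i,j\geq1}\big((i+j)p_ip_j\partial_{p_{i+j}}+ij\,p_{i+j}\partial_{p_i}\partial_{p_j}\big)\;,\\
\sum_{i\in\mathbb Z}f_i\zeta^i&=\exp\Big(\sum_{j\text{ odd}}t_j\zeta^j\Big)\exp\Big(-\sum_{j\text{ odd}}\frac{2}{j\zeta^j}\partial_{t_j}\Big)\;,\\
D(\delta)&=\sum_{j\text{ odd}}\frac{\delta^j}{j!}D_j\;,\qquad
D_j=\frac12\sum_{i\in\mathbb Z}(-1)^i(i-1)(i-3)\cdots(i-2j+1)f_if_{2j-i}\;.
\end{align*}
Finally let $\varsigma(w)=2\sinh(w/2)$. Put $c_k=-(-1)^{k/a}a/\varsigma(a\beta k/2)$ if $a$ divides $k$, and $c_k=0$ otherwise.

\begin{theorem}
\label{thm:dihedral}
For every $k\geq1$ the series $Z_a$ satisfies the reflection identity
\begin{align}
\Big(e^{\beta W}\big(p_k-k\partial_{p_k}\big)e^{-\beta W}+c_k+D(a\beta k)\Big)Z_a=0\;.
\label{eq:reflection}
\end{align}
Consequently,
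\begin{align}
Z_a=e^{\beta W}\exp\bigg(\sum_{k\geq1}\Big(\frac{p_k^2}{2k}+\frac{p_k}{k}\big(c_k+D(a\beta k)\big)\Big)\bigg)Z_a^0\;.
\label{eq:MV}
\end{align}
For $t_3=t_5=\dots=0$ one may replace $D(\delta)$ by $\frac12\delta t_1^2$.
\end{theorem}

A special case is an ELSV formula with three special branch points.

\begin{corollary}
\label{cor:ELSV}
Let $|\mu|<a$ and $r=2g-2+n+\frac m2$. Count the transitive tuples $(s_1,s_2,\tau_1,\dots,\tau_r)$ in the symmetric group $\mathcal S_{|\mu|}$ whose product has cycle type $\mu$, where the $\tau_i$ are transpositions, $s_1^2=s_2^2=1$, and $s_1,s_2$ have $m$ fixed points in total. Their number is
\[
\frac{|\mu|!\;r!}{m!\,|\Aut\mu|}\;2^{1-g}a^r\int_{\Hb_{g,m}(\mu)}\frac{\Lambda}{\prod_{i=1}^n(1-\frac{\mu_i}{a}\psi_i)}\;.
\]
\end{corollary}

In Section~\ref{sec:dihedral} we organise the integrals \eqref{eq:Za} into correlators on a curve with an involution and obtain \eqref{eq:reflection} from the residue theorem. In Section~\ref{sec:model} we let $a\to\infty$ and prove Theorem~\ref{thm:main}.

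\section{Proof of Theorem~\ref{thm:dihedral}}
\label{sec:dihedral}

\subsection{Tools and conventions}

All statements about series in $\beta$ and $t$ are meant coefficient by coefficient. We use five known results.

\smallskip\noindent\emph{Riemann--Roch.} On a stack of admissible $G$-covers with monodromies $\gamma_i$, the orbifold version of Mumford's formula \cite{Tse} shows that the even Chern characters of $\mathbb E_V$ and of the Hodge bundle $\mathbb E$ vanish in positive degree. For odd $k$ it gives
\begin{align*}
&(k-1)!\big(\ch_k\mathbb E_V-2^{-k}\ch_k\mathbb E\big)\\
&\qquad=b_k(\mathrm{id})\kappa_k-\sum_ib_k(\gamma_i)\psi_i^k+\frac12j_*\Big(b_k(\gamma)\frac{\psi'^k+\psi''^k}{\psi'+\psi''}\Big)\;.
\end{align*}
Here $j$ is the base change of the gluing maps with one ordered node, and $\gamma$ is the monodromy at the node. The sum of these expressions over odd $k$ is $-\log\Lambda$. Exponentiating with the self-intersection formula, as in \cite{JPPZ}, one finds:
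\begin{align}
\text{On $\Hb_{g,m}(\mu)$, $\Lambda$ is given by \eqref{eq:Omega} with $\ell=\mu/a$ and without $\textstyle\int_{P(\ell)}$.}
\label{eq:GRR}
\end{align}

\smallskip\noindent\emph{Counting covers.} Equip the centre of $\mathbb C[G]$ with the form $\eta(w,w')$ which is $\frac1{2a}$ times the coefficient of the identity in $ww'$. For an irreducible representation $\alpha$ let $\nu_\alpha=\frac{\dim\alpha}{2a}$, and let $\nu_\alpha e_\alpha$ be the corresponding idempotent. The $e_\alpha$ are orthonormal. The weighted number of $G$-covers of a smooth curve, as a multilinear function of the class sums of the $n$ monodromies, is $\sum_\alpha\nu_\alpha^{2-2g-n}\prod_i\eta(e_\alpha,w_i)$ \cite{JK}.

Let $\Lambda_g(w_1,\dots,w_n)$ be the multilinear push-forward of $\Lambda$ to $\Mb_{g,n}$. Let $R(\psi)$ be the self-adjoint operator which multiplies the class sum of $\gamma$ by $R_\gamma(\psi)$, and put
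\[
\Pi(\psi',\psi'')=\frac{1-R(\psi')R(\psi'')}{\psi'+\psi''}\;.
\]
Then $\Lambda_g$ is the sum over stable graphs, with a representation $\alpha$ at every vertex, of the weights
\begin{align}
\begin{aligned}
\text{vertex:}&\quad\nu_\alpha^{2-2g_v-n_v}\exp\big({-}\textstyle\sum_kb_k(\mathrm{id})\kappa_k\big)\;,\\
\text{leg:}&\quad\eta(e_\alpha,R(\psi_i)w_i)\;,\qquad\quad
\text{edge:}\quad\eta(e_\alpha,\Pi(\psi',\psi'')e_{\alpha'})\;.
\end{aligned}
\label{eq:graph}
\end{align}
Let $\varrho$ be the rotation by $2\pi/a$, let $v_\mu=\varrho^\mu+\varrho^{-\mu}$, and let $K$ be the sum of all reflections. The push-forward of $\Lambda$ from $\Hb_{g,m}(\mu)$ is $\Lambda_g(v_{\mu_1},\dots,v_{\mu_n},K,\dots,K)$. With indices modulo $a$ we have
\begin{align}
v_j=\frac1a\sum_\alpha\Tr_\alpha(\varrho^j)e_\alpha\;,\qquad
\eta(v_i,v_j)=\frac{\delta_{i,j}+\delta_{i,-j}}{a}\;,\qquad
K=\frac{e_{\mathrm{triv}}-e_{\det}}{2}\;.
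\label{eq:vK}
\end{align}

\smallskip\noindent\emph{Virasoro constraints.} Let $T(\psi)=\sum_iT_i\psi^i$ and
\[
\tau(T;\hbar)=\exp\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\int_{\Mb_{g,n}}T(\psi_1)\cdots T(\psi_n)\;.
\]
Put $x=\zeta^2/2$ and let $u=\partial_x^{-1}$ act on odd powers of $\zeta$, so that $u^i\zeta^{-1}=\zeta^{2i-1}/(2i-1)!!$. Define
\[
\hat\varphi(\zeta)=\sum_{i\geq0}\big(T_i-\delta_{i,1}\hbar^{-1}\big)u^{i+1}\zeta^{-1}-\sum_{i\geq0}\frac{(2i-1)!!}{\zeta^{2i+1}}\partial_{T_i}\;.
\]
The Witten--Kontsevich theorem \cite{Kon,DVV} states that
\begin{align}
\Big({:}(\partial_x\hat\varphi)^2{:}+\frac1{4\zeta^4}\Big)\tau\quad\text{contains no negative power of }\zeta\;.
\label{eq:vir}
\end{align}
Colons place derivatives on the right. The vertex weight in \eqref{eq:graph} is produced by replacing $\hbar$ with $\hbar/\nu_\alpha$ and shifting $T(\psi)$ by $\nu_\alpha\hbar^{-1}\psi(1-R_0(\psi))$ \cite{KMZ}.

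\smallskip\noindent\emph{Conjugation by $e^{\beta W}$.} With
\[
\mathcal E(X;w)=\frac1{\varsigma(w)}\exp\Big(\sum_{\mu\geq1}\frac{\varsigma(\mu w)}{\mu}X^{-\mu}p_\mu\Big)\exp\Big(\sum_{\mu\geq1}\varsigma(\mu w)X^\mu\partial_{p_\mu}\Big)
\]
one has \cite[Sec.~2]{OP1}
\begin{align}
e^{\beta W}p_ke^{-\beta W}=[X^{-k}]\,\mathcal E(X;\beta k)\;,\qquad
e^{\beta W}k\partial_{p_k}e^{-\beta W}=[X^{k}]\,\mathcal E(X;-\beta k)\;.
\label{eq:OP}
\end{align}

\smallskip\noindent\emph{Neutral fermions.} One has $f_if_j+f_jf_i=2(-1)^i\delta_{i+j,0}$, $f_01=1$, and $f_i1=0$ for $i<0$. The Schur $Q$-functions $Q_\lambda(t)=f_{\lambda_1}f_{\lambda_2}\cdots1$ of strict partitions $\lambda$ form a basis of $\mathbb C[t_1,t_3,\dots]$ \cite{Jing}. In particular $D_j$ is well defined on polynomials. It raises the degree by $2j$ if $\deg t_i=i$.

\subsection{The curve}

Let $\Sigma=\mathbb P^1\sqcup\mathbb C_+\sqcup\mathbb C_-$, with coordinate $Y$ on $\mathbb P^1$ and $\zeta$ on the two lines $\mathbb C_\pm$. The involution $\iota$ acts by $Y\mapsto1/Y$ and $\zeta\mapsto-\zeta$. We set
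\[
x=\log\frac{(1+Y^a)^2}{4Y^a}=-a\log X-\log4\quad\text{on }\mathbb P^1\;,\qquad x=\frac{\zeta^2}2\quad\text{on }\mathbb C_\pm\;.
\]
The critical points of $x$ are the two origins and the points $Y=e^{2\pi\ii l/a}$. Near the latter we write $Y=e^{(2\pi\ii l+s)/a}$ and $x=2\log\cosh\frac s2=\frac12\zeta^2$, with $\zeta=s/\sqrt2+\mathcal O(s^3)$.

Let $V_l$ be the representation of $G$ induced from $\varrho\mapsto e^{2\pi\ii l/a}$. It is irreducible except for $V_0=\alpha_+\oplus\alpha_+'$, where $\alpha_+$ is trivial, and $V_{a/2}=\alpha_-\oplus\alpha_-'$. For a function $F$ on $\Sigma$ let $F^{[l]}(\zeta)$ be its odd part in $\zeta$ near $Y=e^{2\pi\ii l/a}$. We define its \emph{local components} by $F_{V_l}=F^{[l]}$ for irreducible $V_l$ and, with $l_+=0$ and $l_-=a/2$, by
\[
F_{\alpha_\pm}=\tfrac12\big(F^{[l_\pm]}+F|_{\mathbb C_\pm}\big)\;,\qquad
F_{\alpha'_\pm}=\tfrac12\big(F^{[l_\pm]}-F|_{\mathbb C_\pm}\big)\;.
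\]
We apply this only to functions which are odd under $\iota$, so that $F^{[l]}=F^{[-l]}$.

Let $\xi_j=\frac{Y^j}{Y^a-1}$ for $0<j<a$ and $\xi_0=\frac{Y^a+1}{2(Y^a-1)}$. Then $\xi_j(1/Y)=-\xi_{-j}(Y)$. We introduce three functions, the first with values in the centre of $\mathbb C[G]$:
\begin{align*}
&\text{on }\mathbb P^1:&\Xi&=\sqrt2\sum_{j=0}^{a-1}\xi_jv_j\;,&\partial_x\varphi^{(1)}&=-\frac{\log Y}{a\beta}\;,&\varphi^{(2)}&=\log\frac{Y_1-Y_2}{1-Y_1Y_2}\;,\\
&\text{on }\mathbb C_\pm:&\Xi&=\frac{e_{\alpha_\pm}-e_{\alpha_\pm'}}{\zeta}\;,&\varphi^{(1)}&=\delta_{\pm,+}\sum_{j\text{ odd}}t_j\zeta^j\;,&\varphi^{(2)}&=\log\frac{\zeta_1-\zeta_2}{\zeta_1+\zeta_2}\;.
\end{align*}
We put $\varphi^{(2)}=0$ for arguments on different components.

\begin{lemma}
\label{lem:curve}
The following identities hold:
\begin{enumerate}
\item[(a)] $\Xi_\alpha=R(u)e_\alpha\,\zeta^{-1}$;
\item[(b)] $(\partial_x\varphi^{(1)})_\alpha=\big(\eta(K,e_\alpha)\,t(u)-\nu_\alpha\hbar^{-1}uR_0(u)\big)\zeta^{-1}$;
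\item[(c)] $(\partial_{x_1}+\partial_{x_2})\varphi^{(2)}(z_1,z_2)=-\eta(\Xi(z_1),\Xi(z_2))$.
\end{enumerate}
\begin{proof}
(a) We have $dx=\frac{e^s-1}{e^s+1}ds$. For $0\leq\theta<1$, Euler's beta integral and Stirling's series give, as $w\to\infty$,
\[
\sqrt{\frac w{2\pi}}\int_{s\in\mathbb R}e^{-wx}\,\frac{\sqrt2\,e^{\theta s}}{e^s-1}\,dx
=\sqrt{\frac w\pi}\;4^w\,\frac{\Gamma(w+\theta)\Gamma(w+1-\theta)}{\Gamma(2w+1)}\sim R_\theta(1/w)\;.
\]
The same transform sends $u^i\zeta^{-1}$ to $w^{-i}$ and annihilates even functions. Hence $\sqrt2\,\xi_j^{[l]}=e^{2\pi\ii lj/a}R_{j/a}(u)\zeta^{-1}$. By \eqref{eq:vK} this gives $\Xi^{[l]}=R(u)\sum_{\alpha\subset V_l}e_\alpha\zeta^{-1}$. The vectors $e_{\alpha_\pm}-e_{\alpha'_\pm}$ are combinations of reflections, so $R$ fixes them. This proves (a).

(b) The contribution of $\mathbb C_+$ is $\eta(K,e_\alpha)t(u)\zeta^{-1}$ by \eqref{eq:vK}. The contribution of $\mathbb P^1$ is $-\nu_\alpha s/(a\beta)=-\nu_\alpha\hbar^{-1}s/\sqrt2$, and $\partial_x(s/\sqrt2)=\sqrt2\,\xi_0=R_0(u)\zeta^{-1}$.

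(c) Only the case of two points on $\mathbb P^1$ needs an argument. There $\partial_x=\frac2a\xi_0Y\partial_Y$. Up to a constant, $\varphi^{(2)}=A(Y_1,Y_2)-A(Y_1,1/Y_2)$ with $A=\log\frac{Y_1-Y_2}{\sqrt{Y_1Y_2}}$. A geometric sum gives
\[
(\partial_{x_1}+\partial_{x_2})A=\frac{\xi_0(Y_1)-\xi_0(Y_2)}{a}\,\frac{Y_1+Y_2}{Y_1-Y_2}=\frac1{2a}-\frac2a\sum_{j=0}^{a-1}\xi_j(Y_1)\xi_{-j}(Y_2)\;.
\]
Subtract the same identity for $1/Y_2$ and use \eqref{eq:vK}.
\end{proof}
\end{lemma}

We define correlators of a field $\varphi$ on $\Sigma$ by prescribing their cumulants. With $L(z;\psi)=-\sum_{i\geq0}(-\psi\partial_x)^i\,\Xi(z)$ these are
\begin{align}
&\langle\varphi(z_1)\cdots\varphi(z_n)\rangle_c=\delta_{n,1}\varphi^{(1)}(z_1)+\delta_{n,2}\varphi^{(2)}(z_1,z_2)
\label{eq:cumulants}\\
&\quad+\sum_{g,m:\;\chi>0}\frac{\hbar^\chi}{m!}\int_{\Mb_{g,n+m}}\Lambda_g\big(L(z_1;\psi_1),\dots,L(z_n;\psi_n),K,\dots,K\big)\prod_{j=1}^mt(\psi_{n+j})\;.
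\nonumber
\end{align}
In this sum $m$ may have either parity. Only the derivative $J=\partial_x\varphi$ will matter. Its cumulants are odd under $\iota$ in each variable, and they are rational apart from the term $\log Y$.

For a polynomial $P$ in $J$ and its $x$-derivatives we define the composite field $\mathcal N[P]$ by subtracting $\log(x_1-x_2)$ from $\varphi^{(2)}$ whenever both arguments belong to $P$. For polynomials in a local component $J_\alpha$ we subtract $\frac12\log(x_1-x_2)$. We do the same for the even part $J^{\mathrm{ev}}$ near a critical point $Y\neq\pm1$. These conventions are compatible with the decompositions $J=J^{\mathrm{ev}}+J_{V_l}$ and $J=J_{\alpha}\pm J_{\alpha'}$. Indeed, each of the two summands carries half of the singularity on the diagonal, and there is no singularity between them.

\subsection{Loop equations}

We call a composite field $A$ near a critical point \emph{regular} if $\langle A\,J(z_1)\cdots J(z_n)\rangle$ is a holomorphic function of $x$ at $x=0$, for all $n$ and generic $z_i\in\Sigma$. Since $\Xi$ has only simple poles, its even part is holomorphic in $x$. So every composite field built from $J^{\mathrm{ev}}$ is regular.

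The next lemma is the quadratic loop equation. It is an instance of the correspondence in \cite{DOSS}; we include the proof to fix all constants.

\begin{lemma}
\label{lem:quadratic}
The field $\mathcal N[J_\alpha^2]$ is regular for every $\alpha$.
\begin{proof}
We claim that
\begin{align*}
R(\psi)L_\alpha(\zeta;\psi)&=-\sum_{i\geq0}\frac{(2i-1)!!}{\zeta^{2i+1}}\psi^ie_\alpha+\Pi(\psi,u)e_\alpha\,u\zeta^{-1}\;,\\
\varphi^{(2)}(z,\,\cdot\,)_\alpha&=\eta\big(e_\alpha,R(u)L(z;u)\big)\,u\zeta^{-1}\;,\\
\varphi^{(2)}_{\alpha\alpha'}&=\frac{\delta_{\alpha\alpha'}}2\log\frac{\zeta_1-\zeta_2}{\zeta_1+\zeta_2}+\eta\big(e_\alpha,\Pi(u_1,u_2)e_{\alpha'}\big)\,u_1u_2\,\zeta_1^{-1}\zeta_2^{-1}\;.
\end{align*}
The first line follows from $L_\alpha=-(1+\psi/u)^{-1}R(u)e_\alpha\zeta^{-1}$. In each of the other lines the difference of the two sides is a power series, odd in every $\zeta$. By Lemma~\ref{lem:curve}(a) and (c) it is annihilated by $\partial_{x_1}+\partial_{x_2}$. This operator acts as $(1+u\partial_{x(z)})/u$ in the second line and as $(u_1+u_2)/(u_1u_2)$ in the third. Both are injective, which proves the claim.

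Introduce formal Gaussian variables $T^\alpha_i$ and $\Theta(z)$ with expectation $\mathsf M$. The means of $T^\alpha(\psi)$ and $\Theta(z)$ are
\[
\eta(K,e_\alpha)t(\psi)+\nu_\alpha\hbar^{-1}\psi(1-R_0(\psi))\qquad\text{and}\qquad\varphi^{(1)}(z)\;.
\]
The covariance of $T^\alpha(\psi')$ and $T^{\alpha'}(\psi'')$ is the edge weight in \eqref{eq:graph}. That of $T^\alpha(\psi)$ and $\Theta(z)$ is the leg weight $\eta(e_\alpha,R(\psi)L(z;\psi))$, and that of $\Theta(z)$ and $\Theta(z')$ is $\varphi^{(2)}(z,z')$. Let $\mathcal T=\prod_\alpha\tau(T^\alpha;\hbar/\nu_\alpha)$ and let $\hat\varphi_\alpha$ be the operator $\hat\varphi$ of the factor $\alpha$. Wick's theorem gives
\[
\Big\langle\varphi_\alpha(\zeta_1)\varphi_\alpha(\zeta_2)\prod_i\varphi(z_i)\Big\rangle=\frac{\mathsf M\big[\prod_i\Theta(z_i)\;\hat\varphi_\alpha(\zeta_1)\hat\varphi_\alpha(\zeta_2)\mathcal T\big]}{\mathsf M[\mathcal T]}\;.
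\]
Indeed, the contractions without $\hat\varphi_\alpha$ reproduce \eqref{eq:graph}. The three identities above give the contractions of $\hat\varphi_\alpha$ with a vertex, with $\Theta(z)$ and with the other $\hat\varphi_\alpha$. Lemma~\ref{lem:curve}(b) gives its mean. After differentiation and subtraction, the logarithm in the third identity leaves $1/(4\zeta^4)$ on the diagonal. The assertion now follows from \eqref{eq:vir}.
\end{proof}
\end{lemma}

We need a version of higher order, in the spirit of \cite{BM,ABDKS}. Write $\Delta\varphi=\varphi(x+\frac\delta2)-\varphi(x-\frac\delta2)$, expanded in powers of $\delta$.

\begin{lemma}
\label{lem:cosh}
Every coefficient of $\mathcal N[\cosh\Delta\varphi_\alpha]$ is regular.
\begin{proof}
We omit the index $\alpha$. For an even differential polynomial $P$, define $L_{-i}P$ by Wick's theorem:
\[
\mathcal N[J^2](x+v)\;\mathcal N[P](x)=\sum_{i\in\mathbb Z}v^{i-2}\,\mathcal N[L_{-i}P](x)\;.
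\]
Suppose that $\mathcal N[P]$ is regular. A correlator containing $\mathcal N[J^2](x')\mathcal N[P](x)$ is meromorphic near $x=x'=0$, with poles at most on $x=0$, $x'=0$ and $x=x'$. Away from the critical point, a composite field arises from factors $J(z_i)$ by linear combinations, derivatives and limits. Hence the assumption and Lemma~\ref{lem:quadratic} exclude poles on $x=0$ and on $x'=0$. A power of $x'-x$ then makes the correlator holomorphic, so all $\mathcal N[L_{-i}P]$ are regular. Clearly $\mathcal N[\partial_xP]$ is regular as well.

Let $F=\exp(\varphi(x+\delta)-\varphi(x))$ and $J_v=J(x+v)$. The subtracted contraction of $J_v$ with the exponent is $\frac12(\frac1{v-\delta}-\frac1v)$. Keeping the non-negative powers of $v$ we get
\[
\sum_{i\geq2}v^{i-2}L_{-i}F=\Big(J_v^2+\frac{J_v-J_\delta}{v-\delta}-\frac{J_v-J_0}{v}\Big)F\;.
\]
Now $\partial_\delta^2F=(J_\delta^2+\partial_\delta J_\delta)F$ and $\partial_xF=(J_\delta-J_0)F$. Setting $v=\delta$ therefore gives a null vector equation as in \cite{BPZ},
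\[
\partial_\delta^2F=\delta^{-1}\partial_xF+\sum_{i\geq2}\delta^{i-2}L_{-i}F\;.
\]
It is invariant under $J\mapsto-J$. The coefficients of $\frac12(F+F^{-1})=\sum_kC_k\delta^k$ thus satisfy $C_0=1$, $C_1=0$ and $k(k-1)C_k=\partial_xC_{k-1}+\sum_{i=2}^kL_{-i}C_{k-i}$. By induction all $\mathcal N[C_k]$ are regular. Finally, shift $x$ by $-\delta/2$.
\end{proof}
\end{lemma}

\subsection{Poles at the critical points}

Fix $k\geq1$ and put $\delta=-a\beta k$. Choose points $z_1,\dots,z_n\in\mathbb P^1$ close to $Y=0$, with $|X_1|<\dots<|X_n|$. We consider the $1$-form in $z\in\Sigma$
\[
\mathcal V_k=\frac{dx}{\delta}\,\Big\langle\mathcal N\big[e^{\Delta\varphi}\big](z)\;J(z_1)\cdots J(z_n)\Big\rangle\;.
\]
On $\mathbb P^1$ the function $\exp\Delta\varphi^{(1)}$ is $Y^k$ times a power series in $\beta$ with rational coefficients. So $\mathcal V_k$ is rational there. Its poles lie among the points $Y^a=\pm1$, $Y=0,\infty$ and $Y=Y_i^{\pm1}$.

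We first translate correlators into operators. From $\frac{dX}X=\frac{1-Y^a}{1+Y^a}\frac{dY}Y$ we obtain, for $\mu\geq1$,
\[
[X^\mu]\,\xi_j=-\Res_{Y\to0}Y^{j-\mu}(1+Y^a)^{\frac{2\mu}a-1}\frac{dY}Y\;,\qquad
[X^\mu]\,L=\binom{\frac{2\mu}a-1}{\lfloor\frac\mu a\rfloor}\frac{\sqrt2\,v_\mu}{1-\frac\mu a\psi}\;.
\]
On $\mathbb C_+$ we have $L=-2K\sum_i(2i-1)!!\,\psi^i\zeta^{-2i-1}$. Compare \eqref{eq:cumulants} with \eqref{eq:Za}. It follows that near $Y=0$ and on $\mathbb C_+$ the field is represented by
\[
\hat\varphi_0=\frac{(\log X)^2}{2\beta}+\sum_{\mu\geq1}\Big(X^\mu\partial_{p_\mu}-\frac{p_\mu}{\mu X^{\mu}}\Big)\;,\qquad
\hat\varphi_+=\sum_{j\text{ odd}}\Big(t_j\zeta^j-\frac{2}{j\zeta^j}\partial_{t_j}\Big)\;.
\]
That is, one applies these operators to $Z_a$, with $|X|$ increasing to the right, sets $p=0$ and divides by $Z_a^0$. For an operator $A$ we abbreviate
\[
\{A\}=\frac1{Z_a^0}\;\partial_x\hat\varphi_0(X_1)\cdots\partial_x\hat\varphi_0(X_n)\,A\,Z_a\Big|_{p=0}\;.
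\]

\begin{lemma}
\label{lem:lines}
The residue of $\mathcal V_k$ at the origin is $\{D(\delta)\}$ on $\mathbb C_+$ and zero on $\mathbb C_-$.
\begin{proof}
Let $\zeta_{1,2}=\sqrt{\zeta^2\pm\delta}$. The subtracted self-contractions of $e^{\Delta\varphi}$ give the factor
\[
\frac{(\zeta_1+\zeta_2)^2}{4\zeta_1\zeta_2}=1+\mathcal O(\zeta^{-4})\;.
\]
On $\mathbb C_-$ every other cumulant involving $J(z)$ is a polynomial in $\zeta^{-1}$ divisible by $\zeta^{-3}$. Since $dx=\zeta d\zeta$, there is no residue.

On $\mathbb C_+$ put $\Psi(\zeta_1,\zeta_2)=\frac{\zeta_1+\zeta_2}{\zeta_1-\zeta_2}\big({:}e^{\hat\varphi_+(\zeta_1)-\hat\varphi_+(\zeta_2)}{:}-1\big)$. Up to a term without residue,
\begin{align}
\mathcal V_k=\frac{\{\Psi(\zeta_1,\zeta_2)\}}{2\zeta_1\zeta_2}\,dx\;.
\label{eq:Psi}
\end{align}
Normal ordering the product of the fermion fields at $\zeta_1$ and $-\zeta_2$ shows that the part of $\Psi$ of total degree $h\neq0$ in $\zeta_1,\zeta_2$ is $\sum_i(-1)^{h-i}f_if_{h-i}\zeta_1^i\zeta_2^{h-i}$. The residue is unchanged if we shift $x$ by $\delta/2$. It is therefore
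\[
\frac12\sum_{j\geq0}\frac{\delta^j}{j!}\Res_{\zeta\to0}\;\partial_{x_1}^j\frac{\{\Psi(\zeta_1,\zeta)\}}{\zeta_1}\Big|_{\zeta_1=\zeta}d\zeta\;.
\]
The term $j=0$ vanishes because $\Psi(\zeta,\zeta)=2\zeta\partial_\zeta\hat\varphi_+$ is odd. For $j\geq1$ only $h=2j$ contributes, and we get the sum which defines $D_j$. For even $j$ this sum changes sign under $i\mapsto2j-i$ and hence vanishes.
\end{proof}
\end{lemma}

\begin{proposition}
\label{prop:critical}
The residues of $\mathcal V_k$ at the points $Y^a=1$ add up to $\{D(a\beta k)\}$.
\begin{proof}
The residue of $F(\zeta)dx$ depends only on the even part of $F$. At a critical point $Y\neq\pm1$ the even part of $e^{\Delta\varphi}$ is $e^{\Delta\varphi^{\mathrm{ev}}}\cosh\Delta\varphi_{V_l}$. Both factors are regular. Placed at different arguments $x$ and $x'$, their product has no pole on $x=0$, $x'=0$ or $x=x'$. So the product at $x=x'$ is regular and the residue vanishes.

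Near $Y=\pm1$ the even part of $J$ is a constant, which contributes the factor $(\pm1)^k$. The odd part of $\varphi$ is $\varphi_{\alpha_\pm}+\varphi_{\alpha'_\pm}$, whereas on $\mathbb C_\pm$ the field is $\varphi_{\alpha_\pm}-\varphi_{\alpha'_\pm}$. We have
\[
\cosh\Delta(\varphi_{\alpha}+\varphi_{\alpha'})+\cosh\Delta(\varphi_{\alpha}-\varphi_{\alpha'})=2\cosh\Delta\varphi_{\alpha}\,\cosh\Delta\varphi_{\alpha'}\;,
\]
and the right-hand side is regular for the same reason. Hence the residue at $Y=\pm1$ is $-(\pm1)^k$ times the residue on $\mathbb C_\pm$. Now use Lemma~\ref{lem:lines} and $D(-\delta)=-D(\delta)$.
\end{proof}
\end{proposition}

\subsection{The remaining poles}

If $\varphi^{(2)}$ is replaced by $\log(e^{cx_1}-e^{cx_2})$, the subtracted self-contractions of $e^{\Delta\varphi}$ give the factor $c\delta/\varsigma(c\delta)$. We use this twice.

\begin{proposition}
\label{prop:other}
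The residues of $\mathcal V_k$ add up to
\begin{enumerate}
\item[(a)] $\{c_k\}$ at the points $Y^a=-1$;
\item[(b)] $\{e^{\beta W}p_ke^{-\beta W}\}$ at $0,Y_1,\dots,Y_n$;
\item[(c)] $-\{e^{\beta W}k\partial_{p_k}e^{-\beta W}\}$ at $\infty,Y_1^{-1},\dots,Y_n^{-1}$.
\end{enumerate}
\begin{proof}
(a) At such a point $e^{x/2}$ is a local coordinate. So $dx$ has a simple pole with residue $2$, and the vector field $\partial_x$ vanishes. Since $\Xi$ is holomorphic there, the only contributions to the value of $\mathcal N[e^{\Delta\varphi}]$ are $Y^k$ and the self-contractions with $c=\frac12$. The residue is $\{Y^k/\varsigma(\delta/2)\}$, and the sum over $Y^a=-1$ is $\{c_k\}$.

(b) Integrate over a circle with $|X|>|X_n|$, on which the operator representation holds. The shifts $x\pm\frac\delta2$ correspond to $Xe^{\pm\beta k/2}$. The term $(\log X)^2/(2\beta)$ gives the factor $X^k$, and the self-contractions are those with $c=-\frac1a$. Hence $\mathcal V_k=\{\mathcal E(X;\beta k)\}X^k\frac{dX}X$, and \eqref{eq:OP} applies.

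(c) Since $J$ is odd, we have $\iota^*\mathcal V_k=-\mathcal V_{-k}$. Repeat (b) with $-k$ and use the second identity in \eqref{eq:OP}.
\end{proof}
\end{proposition}

\subsection{Finishing the proof of Theorem~\ref{thm:dihedral}}

Let $A$ be the operator in \eqref{eq:reflection}. By Propositions~\ref{prop:critical} and~\ref{prop:other}, the residue theorem on $\mathbb P^1$ says $\{A\}=0$ for every $n$. By induction on $n$, all $p$-derivatives of $AZ_a$ vanish at $p=0$. This proves \eqref{eq:reflection}.

The series $\tilde Z=e^{-\beta W}Z_a$ therefore satisfies
\begin{align}
k\partial_{p_k}\tilde Z=\big(p_k+c_k+D(a\beta k)\big)\tilde Z\;,\qquad\tilde Z|_{p=0}=Z_a^0\;.
\label{eq:tildeZ}
\end{align}
Since $D$ does not involve $p$, Taylor's formula gives \eqref{eq:MV}.

Every factor $\Delta\varphi$ in $\mathcal V_k$ carries at least one power of $\delta$. So each normally ordered monomial of $D_j$ has at most $j+1$ factors $t_i$ or $\partial_{t_i}$. As it raises the degree by $2j$, it vanishes at $t_3=t_5=\dots=0$ unless it is the term $D_11=\frac12t_1^2$. Restricting \eqref{eq:tildeZ} proves the last assertion.\hfill$\square$

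\begin{proof}[Proof of Corollary~\ref{cor:ELSV}]
Put $t_3=t_5=\dots=0$ and $w^2=\frac12a\beta t_1^2$. The operator $W$ preserves the degree $\deg p_k=k$. In degree less than $a$, the quotient $Z_a/Z_a^0$ thus agrees with
\[
e^{\beta W}\exp\sum_{k\geq1}\Big(\frac{p_k^2}{2k}+w^2p_k\Big)\;.
\]
The last exponential counts pairs $(s_1,s_2)$ by the cycle type of $s_1s_2$, with weight $w$ per fixed point. Indeed, an orbit is either an alternating cycle of $2k$ points, of weight $p_k^2/(2k)$, or an alternating path of $k$ points, of total weight $w^2p_k$. The operator $W$ multiplies by a transposition, and the logarithm selects transitive tuples. It remains to note that $2^{n/2}\hbar^\chi t_1^m=2^{1-g}(a\beta)^rw^m$.
\end{proof}

\section{The quartic Kontsevich model}
\label{sec:model}

\subsection{The partition function as a heat flow}

We regard $E$ as a positive Hermitian matrix and let $\Delta_E=\sum_{i,j}\partial_{E_{ij}}\partial_{E_{ji}}$. The Gaussian weight is $e^{-\Tr(E\Phi^2)/\sigma}$. Its integral is proportional to $\mathcal G=\prod_{i,j}(E_i+E_j)^{-1/2}$, and $\Delta_E$ multiplies it by $\sigma^{-2}\Tr\Phi^4$. Together with Lemma~\ref{lem:odd} in the appendix this gives
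\begin{align}
\mathcal Z=\mathcal G^{-1}\,e^{\sigma\Delta_E/4}\,\mathcal G\,\exp\Big(\sum_{j\text{ odd}}\frac1j\Tr\Big(\frac{\sigma}{2E}\Big)^{j}D_j\Big)1\;.
\label{eq:heat}
\end{align}
Put $p(\ell)=\Tr e^{-\ell E}$. By Duhamel's formula, $\frac\sigma4\Delta_E$ acts on a product of such traces by cutting one factor or joining an unordered pair of factors:
\begin{align}
p(\ell)\mapsto\frac\sigma4\,\ell\int_0^\ell p(\ell')p(\ell-\ell')\,d\ell'\;,\qquad
p(\ell)p(\ell')\mapsto\frac\sigma2\,\ell\ell'\,p(\ell+\ell')\;.
\label{eq:cutjoin}
\end{align}
Moreover, the derivatives of $\log\mathcal G$ are obtained by differentiating $\int_0^\infty p(\ell)^2\frac{d\ell}{2\ell}$ under the integral. We will show that \eqref{eq:heat} is the leading part of the limit of \eqref{eq:MV}.

\subsection{From dihedral covers to the Prym variety}

The next statement includes the case $n=0$, $m\geq2$.

\begin{proposition}
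\label{prop:limit}
The map $q:\Hb_{g,m}(\mu)\to\Rb_{g,n,m}$ has degree
\[
\deg q=\begin{cases}
a^{2g-2+m}&\text{if }m>0\;,\\
2a^{2g-2}&\text{over $\Rb^c$ if $m=0$ and $|\mu|$ is even}\;,\\
a^{2g-1}&\text{over $\Rb^\epsilon$ if $\epsilon\cdot\mu\equiv0\bmod a$}\;,
\end{cases}
\]
and its fibres are empty otherwise. The class $\Omega(\ell)$ is continuous in $\ell$, and
\[
q_*\Lambda=\deg q\cdot\big(\Omega(\mu/a)+\mathcal O(1/a)\big)\qquad\text{uniformly in }\mu\;.
\]
\begin{proof}
Fix a smooth $\hat C\to C$ and standard generators of the fundamental group of the punctured curve. Write $O(2)=(\mathbb R/\mathbb Z)\rtimes\{\pm1\}$. The signs of the holonomies are prescribed by $\hat C$. The angles at the first $n$ markings are $\pm\ell_i$, with signs fixed by the chosen points. The other $2g+m$ angles $\theta_j$ are subject to one relation
\[
\sum_jn_j\theta_j=\sum_i\pm\ell_i\qquad\text{in }\mathbb R/\mathbb Z\;.
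\]
Here $n_j=\pm1$ for a branch point and $n_j\in\{0,\pm2\}$ for a generator of a handle. All $n_j$ vanish precisely for the trivial cover. The space $P(\ell)$ is the set of solutions modulo conjugation by rotations.

The $G$-covers correspond to the solutions in $\frac1a\mathbb Z/\mathbb Z$ for $\ell=\mu/a$, each with weight $1/a$. In the three cases their number is $a^{2g+m-1}$, $2a^{2g-1}$ and $a^{2g}$; the second case uses that $a$ is even. This gives the degrees.

Eliminate one angle, if possible one with $n_j=\pm1$. This exhibits the set of all solutions as a cover of a torus with one or two sheets. The $G$-covers form the full preimage of the grid of mesh $1/a$. The angle of $\gamma_e$ is an integral linear form in $\theta$ and $\ell$, and $b_k$ is a Lipschitz function on $O(2)$. So the averages in \eqref{eq:Omega} are continuous in $\ell$, and they differ from the averages over the grid by $\mathcal O(1/a)$.

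Finally, $q$ is proper and flat with finite fibres. Its degree on the part of a boundary stratum with given monodromies at the nodes can therefore be counted in a nearby smooth fibre. By \eqref{eq:GRR}, $q_*\Lambda/\deg q$ is the class \eqref{eq:Omega} with the average taken over the grid.
\end{proof}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

We set
\[
\beta=\frac{\sigma}{2a^2}\;,\qquad\hbar=\frac{\sigma}{2\sqrt2\,a}\;,\qquad p_\mu=p(\mu/a)\;.
\]
A term of order $n$ in $p$ is then the integral of $p(\ell_1)\cdots p(\ell_n)$ against a symmetric measure on $(\frac1a\mathbb Z_{>0})^n$. We compute the limit of the measures in $\log Z_a$ in two ways. Convergence is tested on continuous functions of compact support.

\smallskip\noindent\emph{The geometric side.} On $S$ the binomial coefficients in \eqref{eq:Za} equal $1$, and $\epsilon\cdot\mu\equiv0\bmod a$ means $\epsilon\cdot\mu=0$. We have
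\[
2^{n/2}\hbar^\chi a^{2g-2+m}=2^{3-3g-n-\frac32m}\,\sigma^\chi a^{-n}\;.
\]
By Proposition~\ref{prop:limit} the sums over $\mu$ are Riemann sums. For $m=0$ the factor $2$ in $\deg q$ compensates the parity condition on $\Rb^c$, and the factor $a$ produces $\delta(\epsilon\cdot\ell)$ on $\Rb^\epsilon$. Hence the stable terms with $n\geq1$ converge on $S$ to
\begin{align}
\sum_{g,n,m,\bk}\frac{\sigma^\chi}{n!\,m!}\,2^{3-3g-n-\frac32m}\prod_{j=1}^m(2k_j{+}1)!!\,t_{2k_j+1}\int\prod_{i=1}^np(\ell_i)\;d\mathcal I^{\bk}_{g,n}(\ell)\;.
\label{eq:geomlimit}
\end{align}
For the same reason $Z^0_a$ converges coefficientwise to a series $Z^0_\infty$.

\smallskip\noindent\emph{The operator side.} The constants $c_k$ in \eqref{eq:MV} do not affect the measures on $S$, so we omit them. The remaining exponent is
\[
\frac1a\sum_\ell\frac{p(\ell)^2}{2\ell}+\sum_{j\text{ odd}}\frac{(\sigma/2)^j}{j!}\Big(\frac1a\sum_\ell\ell^{j-1}p(\ell)\Big)D_j\;,
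\]
where $\ell$ runs over $\frac1a\mathbb Z_{>0}$. The operator $\beta W$ acts by \eqref{eq:cutjoin}, with the integral replaced by its Riemann sum.

Every operation \eqref{eq:cutjoin}, every $D_j$ and every term of $\log Z_a^0$ carries a positive power of $\sigma$. So each coefficient of the logarithm of \eqref{eq:MV} is a finite sum of connected terms. Each term is obtained from the displayed Riemann sums by products, cuts and joins, and has a convergent coefficient. Apart from the unstable term itself, every factor $p(\ell)^2/(2\ell)$ takes part in an operation, which removes its pole at $\ell=0$. Cuts and joins preserve $\sum_i\ell_i$, and hence they preserve convergence of locally finite measures on $[0,\infty)^n$. Thus the limit exists and is obtained by replacing all Riemann sums with integrals and $Z^0_a$ with $Z^0_\infty$. Each of its coefficients is a finite sum of homogeneous measures.

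\smallskip\noindent\emph{The leading part.} Give $\sigma$ the weight $-2$, give $t_j$ the weight $j/2$, and let the weight of a homogeneous measure be its degree. Then $\int p(\ell)^2\frac{d\ell}{2\ell}$, the operations \eqref{eq:cutjoin} and $\sigma^j\int\ell^{j-1}p(\ell)d\ell\;D_j$ all have weight $0$. A term of $\log Z^0_\infty$ has $m\geq2$, $2g-2+m>0$ and $|\bk|\leq3g-3+m$. Its weight is therefore
\[
-2(2g-2+m)+|\bk|+\tfrac m2\;\leq\;1-g-\tfrac m2\;<\;0\;.
\]
So the limit has no part of positive weight, and its part of weight $0$ is obtained by replacing $Z^0_\infty$ with $1$. In the term $(g,n,m,\bk)$ of \eqref{eq:geomlimit}, weight $0$ means degree $2\chi-|\bk|-\frac m2=d$. This proves the bound on the degree of $\mathcal I^{\bk}_{g,n}$.

For $t_3=t_5=\dots=0$, the last assertion of Theorem~\ref{thm:dihedral} shows that $Z_a^0$ does not enter the terms with $n\geq1$. In this case only weight $0$ occurs.

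Now substitute $p(\ell)=\Tr e^{-\ell E}$ in the part of weight $0$. Since $\int\ell^{j-1}p(\ell)d\ell=(j-1)!\Tr E^{-j}$, the result is the logarithm of \eqref{eq:heat}, and thus equals \eqref{eq:wick}. This holds for all $N$ and $E$. Each coefficient of $\sigma$ and $t$ is a polynomial in the multiplicities of the eigenvalues of $E$. Comparing multilinear terms shows that, for each $(g,n,m,\bk)$, the two sides of Theorem~\ref{thm:main}(b) have the same Laplace transform. Hence they are equal. Part (a) is the case $m=0$.\hfill$\square$

\subsection{Examples}

We check the normalisations directly from \eqref{eq:Omega}.

Let $(g,n,m)=(0,3,0)$. There are only trivial covers, and $\Vol_{0,3}$ is $\delta(\ell_3-\ell_1-\ell_2)$ plus its cyclic permutations. These are the three labelled figure-eight graphs.

Let $(g,n,m)=(1,1,0)$. Then $\Rb^c$ has degree $3$ over $\Mb_{1,1}$, so $\psi_1$ and $\kappa_1$ have degree $\frac18$. A rotation by $2\pi\theta$ has $b_1=B_2(\theta)-\frac1{24}$. Along the vanishing cycle, two of the three covers have a reflection. The third has the rotations with $\theta=\frac\ell2$ and $\theta=\frac{\ell+1}2$, on which $B_2$ has the average $\frac14B_2(\ell)$. Therefore
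\[
\int_{\Rb^c}\frac{\Omega(\ell)}{1-\ell\psi_1}=\frac18\Big(\ell-\frac18+B_2(\ell)-\frac1{24}\Big)-\frac12\Big(\frac{B_2(\ell)}4-\frac1{24}\Big)=\frac\ell8\;.
\]
Theorem~\ref{thm:main} gives $\Vol_{1,1}=\frac{\ell}{16}d\ell$. Its Laplace transform $\frac14(2E)^{-2}$ is the weight of the unique four-valent graph of this type.

Let $(g,n,m)=(0,3,2)$ and $\bk=(1,1)$. The space $\Rb_{0,3,2}$ has degree $4$ over $\Mb_{0,5}$, where $\psi_4\psi_5$ has degree $2$. The density of the volume is $2^{-3}\cdot4\cdot2=1$, as in Kontsevich's cubic model.

Conversely, the theorem evaluates intersection numbers. The weighted number of four-valent graphs of genus $g$ with one face is $(4g-3)!/(4^g\,g!\,(g-1)!)$ \cite{WL}. Hence, for $n=1$, $m=0$ and $0<\ell<1$,
\[
\int_{\Rb^c}\frac{\Omega(\ell)}{1-\ell\psi_1}=\frac{\ell^{4g-3}}{8^g\,g!\,(g-1)!}\;.
\]

\section{Conclusion and outlook}

The quartic Kontsevich model generates intersection numbers on the moduli space of curves with an involution. The fixed points of the involution carry the odd couplings. The volumes of four-valent graphs are only piecewise polynomial, which reflects the periodicity of the Bernoulli functions in \eqref{eq:Omega}. Their singular parts come from the trivial double covers.

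Two questions remain open. We have not treated even valences other than four. We also have not related $\Omega(\ell)$ to the individual blobs of the recursion in \cite{HW1,HW2}. Identity \eqref{eq:reflection} compares the expansions of one field at two points exchanged by an involution, as does the involution identity of \cite{HW1}. It is a natural starting point for such a comparison.

\appendix

\section{An identity used in Section~\ref{sec:model}}

Let $P_\lambda$ be the Schur $P$-function of a strict partition. The Cauchy identity reads $\exp(\sum_{j\text{ odd}}t_j\Tr M^j)=\sum_\lambda P_\lambda(M)Q_\lambda(t)$. We use the theorem of Di~Francesco, Itzykson and Zuber \cite{DIZ}, in its formulation by Schur's functions \cite{Joz,MM}: the average $\langle P_\nu(\Phi)\rangle_E$ vanishes unless all parts of $\nu$ are even, and
\[
\langle P_{2\lambda}(\Phi)\rangle_E=\prod_i(2\lambda_i-1)!!\;P_\lambda\Big(\frac\sigma{2E}\Big)\;.
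\]

\begin{lemma}
\label{lem:odd}
One has
\[
\Big\langle\exp\sum_{j\text{ odd}}t_j\Tr\Phi^j\Big\rangle_E=\exp\Big(\sum_{j\text{ odd}}\frac1j\Tr\Big(\frac\sigma{2E}\Big)^{j}D_j\Big)1\;.
\]
\begin{proof}
Extend the double factorial by $(2i-1)!!\,(-2i-1)!!=(-1)^i$. The operators $\tilde f_i=(2i-1)!!\,f_{2i}$ satisfy the same relations as the $f_i$, and for $i\leq0$ they act on $1$ in the same way. So the linear map
\[
\rho:\;Q_\lambda\mapsto\prod_i(2\lambda_i-1)!!\;Q_{2\lambda}
\]
satisfies $\rho f_i=\tilde f_i\rho$. By the two facts recalled above, the left-hand side of the assertion is $\rho\exp\big(\sum_jt_j\Tr(\frac\sigma{2E})^j\big)$. It suffices to show $D_j\rho=\rho\,jt_j$.

The coefficients in $D_j$ vanish for $i=1,3,\dots,2j-1$. Every other term with odd $i$ contains a fermion of negative odd index, which annihilates the image of $\rho$. The terms with even $i$ add up to $\frac12\sum_i(-1)^{j-i}\tilde f_i\tilde f_{j-i}$. On the other hand, $\frac12\sum_i(-1)^{j-i}f_if_{j-i}$ is the coefficient of $\zeta^j$ in $\frac12\Psi(\zeta,\zeta)=\zeta\partial_\zeta\hat\varphi_+$, with $\Psi$ as in \eqref{eq:Psi}. This coefficient is $jt_j$.
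\end{proof}
\end{lemma}

\end{document}
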